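# The silting theorem for arbitrary silting objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The silting theorem of Breaz and Modoi, and its later generalizations, assume that the silting complex is *good*. We prove a silting theorem for every silting object over every dg ring, with no goodness or boundedness hypothesis. Its target consists of dg contramodules over the topological endomorphism dg ring. We then show that the topology can be forgotten exactly when the object is good, which answers a question of Nicolás and Saorín. The dg ring can be replaced by the heart exactly when the object is tilting with bounded cohomology. In the good case, we identify the subcategories in the Breaz–Modoi theorem explicitly.

## 1. Introduction

### 1.1. Notation

Let $A$ be a dg ring and $P$ a K-projective right dg $A$-module. We write $\operatorname{Hom}_A$ for the Hom complex, and $\operatorname{Hom}$ without subscript for morphisms in a derived category. Put
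$$B=\operatorname{Hom}_A(P,P),\qquad S=Z^0B,\qquad E=H^0B.$$
Let $G=\operatorname{RHom}_A(P,-):D(A)\to D(B)$, let $F=-\otimes^L_BP$ be its left adjoint, and let $\mathcal K=\operatorname{Ker}F$.

We call $P$ a *generator* if $GX=0$ implies $X=0$, and *good* if $A\in\operatorname{thick}(P)$. It is *silting* if
$$D_P^{\le0}=\{X: H^{>0}GX=0\},\qquad D_P^{\ge0}=\{X: H^{<0}GX=0\}$$
form a t-structure [PV, NSZ]. We then write $\mathcal H$ for the heart, $H^i_P$ for the cohomology functors, and $h=\operatorname{Hom}(P,-)|_{\mathcal H}$. A silting object is *tilting* if all coproducts $P^{(I)}$ lie in $\mathcal H$.

Over an ordinary ring $R$, an *$(n+1)$-term silting complex* is a silting object which is a complex of projectives in degrees $[-n,0]$. For $n=1$ we put $T=H^0P$, and $(\mathcal T,\mathcal F)$ denotes the torsion pair with $\mathcal T=\operatorname{Gen}T$.

### 1.2. Previous results

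For a good two-term silting complex, Breaz and Modoi [BM1, Theorems 4.2.1, 4.3.2] proved
$$D(R)\simeq\mathcal K^\perp,\qquad \mathcal H\simeq \operatorname{Mod}E\cap p^*(\mathcal K)^\perp ,$$
where $p^*$ is derived induction along $\tau^{\le0}B\to E$. They also obtained a counter-equivalence for $(\mathcal T,\mathcal F)$. This extends the compact case [HKM, BZ] and the case of good 1-tilting modules [Ba]. The best further results known to me are the following.

* **Good objects.** The equivalence $D(A)\simeq\mathcal K^\perp$ holds for every good $P$ [NS2, BM2]. For good silting complexes, Zhu and Wei [ZW] show that $\mathcal K\simeq D(C)$ for some dg ring $C$. They deduce goodness from the assumption that $F$ has a fully faithful left adjoint. For good *tilting* complexes, Pan and Xu [PX] describe $\mathcal K$ by an exact category. In the two-term tilting case it comes from a universal localization (Chen–Xi [CX] for modules, Xu for complexes; see [PX]).
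* **Contramodules.** The heart is the category of $E$-contramodules for $n$-tilting modules (Positselski–Šťovíček [PS1]) and for *decent* tilting objects (Hrbek [Hr]). Hrbek shows that this fails for general tilting complexes.
* **Derived category of the heart.** One has $D(\mathcal H)\simeq D(A)$ for *bounded* tilting objects [NSZ, Vi]. Over a ring, these are bounded complexes of projectives.

### 1.3. New results

Call a family $(b_x)$ of homogeneous elements of $B$ *null* if, for each $p\in P$, we have $b_xp=0$ for almost all $x$. This is convergence to zero in the finite topology. A contramodule is a module in which the infinite sums $\sum m_xb_x$ with null coefficients are defined (see §3). Let $\mathcal C$ be the category of $S$-contramodules $Y$ such that
$$\sum y_x\,d(s_x)=0\quad\text{for all }y_x\in Y\text{ and all null families }(s_x)\text{ in }B^{-1}.$$

**Theorem A.**

1. For every generator $P$, the functor $\operatorname{Hom}_A(P,-)$ induces a triangle equivalence $D(A)\simeq D(\operatorname{Ctra}B)$. Its inverse is the derived contratensor product with $P$.
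2. For every silting object $P$, the functor $h$ is an equivalence $\mathcal H\simeq\mathcal C$.
3. For every two-term silting complex, $\mathcal U=\{Y: Y\odot T=0\}$ is the torsion class of a torsion pair $(\mathcal U,\mathcal V)$ in $\mathcal C$. There are equivalences
$$\operatorname{Hom}_R(T,-):\mathcal T\simeq\mathcal V,\qquad \operatorname{Hom}(P,-[1]):\mathcal F\simeq\mathcal U,$$
with the explicit inverses given in §3.

When $P$ is finitely generated, null families are finite, and these are the classical theorems of [Ke, HKM].

**Theorem B.**

1. For any $P$, the functor $G:D(A)\to D(B)$ is fully faithful if and only if $P$ is good.
2. An $(n+1)$-term silting complex is good if and only if, for all $X,Y\in\mathcal H$, the map $\operatorname{Hom}(X,Y[i])\to\operatorname{Hom}(GX,GY[i])$ is bijective for $i<n$ and injective for $i=n$.
3. For a two-term silting complex, the following are equivalent:
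   * (a) $P$ is good;
   * (b) $h:\mathcal H\to\operatorname{Mod}E$ is full;
   * (c) $\operatorname{Hom}_R(T,-):\mathcal T\to\operatorname{Mod}E$ is full, and $h(N[1])\otimes_ET=0$ for all $N\in\mathcal F$.

Thus each of the three conclusions of Breaz and Modoi forces goodness. The proof of (1) also answers [NS1, Question 4.26]; see Corollary 4.2.

**Theorem C.** Let $P$ be silting. The inclusion $\mathcal H\subset D(A)$ extends, up to isomorphism, to a triangle equivalence $D(\mathcal H)\simeq D(A)$ if and only if $P$ is tilting and $H^iP=0$ for almost all $i$.

This answers [NSZ, §7, Question 3] for all silting t-structures on $D(A)$.

**Theorem D.** Let $P$ be a good silting complex over a ring $R$. Let $B_f\subset B$ be the ideal of endomorphisms whose image lies in a finitely generated submodule, and put $C=B/B_f$.

1. Restriction along $B\to C$ is an equivalence $D(C)\simeq\mathcal K$. Hence the essential image of $G$ is $\{Y:\operatorname{RHom}_B(C,Y)=0\}$.
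2. If $P$ is two-term, then $\Lambda=H^0C$ is a universal localization of $E$, and $h$ is an equivalence from $\mathcal H$ to
$$\Lambda^\perp=\{Y\in\operatorname{Mod}E:\operatorname{Hom}_E(\Lambda,Y)=0=\operatorname{Ext}^1_E(\Lambda,Y)\}.$$
The essential image of $G$ consists of the dg modules with all cohomology in $\Lambda^\perp$.

So $p^*(\mathcal K)^\perp$ can be replaced by $\Lambda^\perp$ throughout [BM1, Theorem 4.3.2].

Besides the cases listed in §1.2, the following parts were known. The necessity of "tilting" in Theorem C is in [PV]. For 1-tilting modules, the description of the heart by a universal localization follows from [Ba, CX]. Quotients by finite-rank maps occur in a family of examples in [PX]. To my knowledge, the rest is new.

Section 7 gives examples. In particular, already over $\mathbb Z$, Theorem A applies to silting t-structures that are induced by no good silting object.

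## 2. Standard facts

Let $P$ be silting.

**(F1)** $P$ is a generator, $P^{(I)}\in D_P^{\le0}$, and $\operatorname{Hom}(P,X[i])=h(H_P^iX)$. The functor $h$ is exact and faithful. Conversely, a generator $P$ of $D(R)$ is silting if $D_P^{\le0}$ contains $P$ and is closed under coproducts [PV, §4].

**(F2)** Since $H^{>0}B=0$, the category $D(B)$ has a standard t-structure with heart $\operatorname{Mod}E$. The functor $G$ is t-exact and restricts to $h$. Hence $F$ is right t-exact.

**(F3)** If $Q\in D_P^{\le -i}$ and $Y\in\mathcal H$, then $\operatorname{Hom}(Q,Y[i])=\operatorname{Hom}(H_P^{-i}Q,Y)$. So if $Q\in D_P^{\le0}$ and $\operatorname{Hom}(Q,Y[i])=0$ for all $Y\in\mathcal H$ and $i\le n$, then $Q\in D_P^{\le-n-1}$.

**(F4)** For an $(n+1)$-term silting complex, $D_P^{\le0}\subseteq D^{\le0}(R)$. For $n=1$, we have $D_P^{\le0}=\{X\in D^{\le0}(R):H^0X\in\mathcal T\}$, and $(\mathcal F[1],\mathcal T)$ is a torsion pair in $\mathcal H$ [AMV, §4]. There is then a triangle
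$$R\to P_0\xrightarrow{\beta}P_1\to R[1]\tag{1}$$
with $P_0,P_1\in\operatorname{Add}P$ [BM1, Proposition 3.1.4].

If $P$ is also good, we can take $P_0,P_1\in\operatorname{add}P$. Indeed, $\operatorname{add}P$ is the coheart of a bounded co-t-structure on $\operatorname{thick}(P)$ [IY, Proposition 2.8], and $\operatorname{Hom}(R,P[i])=0=\operatorname{Hom}(P,R[i+1])$ for $i>0$. So our notion of goodness agrees with that of [BM1].

## 3. Proof of Theorem A

### Dg contramodules

For a graded set $X$, put $P^{(X)}=\bigoplus_{x\in X}x\otimes P$. Let $B[[X]]$ consist, in degree $i$, of the formal sums $\sum xb_x$ with $(b_x)$ null and $|x|+|b_x|=i$. As graded groups,
$$B[[X]]=\operatorname{Hom}_A(P,P^{(X)}).\tag{2}$$
Substitution of sums into sums makes $B[[-]]$ a monad on graded sets. It depends only on the topological graded ring $B$.

A *graded contramodule* is an algebra $M$ over this monad. Thus sums $\sum m_xb_x$ are defined in $M$, unitally and associatively. A *dg contramodule* has in addition a square-zero map $d$ of degree one with
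$$d\Big(\sum m_xb_x\Big)=\sum (dm_x)b_x+\sum(-1)^{|m_x|}m_x\,db_x .$$
The family $(db_x)$ is null because $(db)p=d(bp)\pm b(dp)$.

Homogeneous maps preserving all these sums form a complex $\operatorname{Hom}^B(M,M')$. We obtain a dg category $\operatorname{Ctra}B$ with the usual shifts and cones. Its homotopy category modulo acyclic objects is $D(\operatorname{Ctra}B)$. As usual, $M$ is *K-projective* if $\operatorname{Hom}^B(M,-)$ preserves acyclicity. Contramodules over $S$ are defined in the same way, without grading or differential.

For a dg $A$-module $N$, the complex $\Gamma N=\operatorname{Hom}_A(P,N)$ is a dg contramodule via $(\sum f_xb_x)(p)=\sum f_x(b_xp)$. The left adjoint of $\Gamma$ is the *contratensor product* $M\odot P$. It is the quotient of $M\otimes_{\mathbb Z}P$ by the relations
$$\Big(\sum m_xb_x\Big)\otimes p=\sum m_x\otimes b_xp .$$
The same formula defines $Y\odot T$ for an $S$-contramodule $Y$.

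Call a dg $A$-module $N$ *$P$-free* if its underlying graded module is some $P^{(X)}$. The differential is arbitrary. The following is the graded form of an observation in [PS1, §7].

**Lemma 3.1.** If $N$ is $P$-free, then $\operatorname{Hom}_A(N,L)\to\operatorname{Hom}^B(\Gamma N,\Gamma L)$ is an isomorphism of complexes for every $L$. In particular, $\Gamma N\odot P\cong N$.

*Proof.* It is a chain map. By (2), $\Gamma N$ is the free graded contramodule on $X$. So in degree $i$ both sides are $\prod_x(\Gamma L)^{|x|+i}$. The last claim follows by adjunction. ∎

**Lemma 3.2.** For every dg contramodule $M$ there are a $P$-free module $N$ and a quasi-isomorphism $\varphi:\Gamma N\to M$ such that $N$ and $\Gamma N$ are both K-projective.

*Proof.* We use the small object argument. Fix an infinite regular cardinal $\lambda>|P|$. We build a chain of $P$-free modules $N_\alpha$ on graded sets $X_\alpha$, for $\alpha\le\lambda$, with compatible morphisms $\varphi_\alpha:\Gamma N_\alpha\to M$. Start with $N_0=0$.

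At a successor step, consider all pairs $(f,m)$ with
$$f\in(\Gamma N_\alpha)^{i+1},\quad m\in M^i,\quad df=0,\quad \varphi_\alpha(f)=dm\qquad(i\in\mathbb Z).$$
For each pair, adjoin a generator $x$ of degree $i$ and set
$$d(x\otimes p)=f(p)+(-1)^ix\otimes dp,\qquad\varphi_{\alpha+1}(x)=m.$$
Then $d^2=0$, and $dx=f$ in $\Gamma N_{\alpha+1}$. At limit steps, take unions of the $X_\alpha$ and of the $N_\alpha$. In both cases the values on generators define a map of graded contramodules. It commutes with $d$ because it does so on generators.

Put $N=N_\lambda$ and $\varphi=\varphi_\lambda$. Every homogeneous map $P\to N$ lands in some $N_\alpha$ with $\alpha<\lambda$. So every cocycle $f\in\Gamma N$ with $\varphi(f)=dm$ is a boundary. The pairs $(0,m)$ show that $\varphi$ is surjective on cohomology. Thus $\varphi$ is a quasi-isomorphism.

Let $M'$ be an acyclic dg contramodule. The complex $\operatorname{Hom}^B(\Gamma N_\alpha,M')$ has underlying graded group $\prod_{x\in X_\alpha}M'[|x|]$. These complexes form a continuous inverse system. Each successor map is surjective, and its kernel is a product of shifts of $M'$, hence acyclic.

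Given a cocycle in the limit, we can therefore choose compatible bounding cochains by transfinite induction. So $\Gamma N$ is K-projective. Since $\Gamma$ preserves acyclicity, Lemma 3.1 shows that $N$ is K-projective too. ∎

### Proof of A(1)

The dg functor $\Gamma$ preserves acyclicity, so it induces a triangle functor on derived categories. This functor is essentially surjective by Lemma 3.2.

Given $L\in D(A)$, apply Lemma 3.2 to $M=\Gamma L$. By Lemma 3.1, $\varphi=\Gamma u$ for some $u:N\to L$. Since $P$ is a generator, $u$ is a quasi-isomorphism. For every $L'$ we have
$$\operatorname{Hom}(N,L')=H^0\operatorname{Hom}_A(N,L')=H^0\operatorname{Hom}^B(\Gamma N,\Gamma L')=\operatorname{Hom}(\Gamma N,\Gamma L').$$
So $\Gamma$ is fully faithful. Its inverse sends $M$ to $N\cong\Gamma N\odot P$, where $\Gamma N\to M$ is the K-projective resolution of Lemma 3.2. ∎

### Proof of A(2)

The functor $h:\mathcal H\to\mathrm{Set}$ has the left adjoint $I\mapsto H^0_P(P^{(I)})$. By (F1), the associated monad is $\mathbb M(I)=\operatorname{Hom}(P,P^{(I)})$. As a functor to abelian groups, $h$ is exact and faithful. So as a functor to sets it reflects isomorphisms and preserves reflexive coequalizers. By Beck's monadicity theorem, $h$ identifies $\mathcal H$ with the category of $\mathbb M$-algebras.

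For $I$ placed in degree zero, (2) gives
$$\mathbb M(I)=H^0(B[[I]])=S[[I]]\Big/\Big\{\sum x\,d(s_x):(s_x)\text{ null in }B^{-1}\Big\}.$$
The surjection $S[[-]]\to\mathbb M$ is a morphism of monads, since substitution on both sides is composition of maps between coproducts of copies of $P$. Hence the $\mathbb M$-algebras are the $S$-contramodules $Y$ whose structure map $S[[Y]]\to Y$ factors through $\mathbb M(Y)$. These are the objects of $\mathcal C$. ∎

### Proof of A(3)

For $X\in\mathcal H$ and $M\in\mathcal T$, adjunction and A(2) give
$$\operatorname{Hom}_R(hX\odot T,M)=\operatorname{Hom}_{\mathcal C}(hX,hM)=\operatorname{Hom}(X,M)=\operatorname{Hom}_R(H^0X,M).$$
Both $hX\odot T$ and $H^0X$ lie in $\mathcal T$, so they are naturally isomorphic. Hence $\mathcal U=h(\mathcal F[1])$. By (F4), this is a torsion class with torsion-free class $\mathcal V=h(\mathcal T)$. The inverse equivalence on $\mathcal V$ is $-\odot T$.

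For the inverse on $\mathcal U$, add a large coproduct of copies of $P$ to $P_0$ and $P_1$ in (1), so that $P_0=P^{(I)}$ and $P_1=P^{(J)}$. Represent $\beta$ by a matrix $(\beta_{ji})$ over $S$ with null columns. For $Y\in\mathcal C$ define
$$\beta_Y:Y^J\to Y^I,\qquad (y_j)\mapsto\Big(\sum_jy_j\beta_{ji}\Big)_i .$$
Applying $\operatorname{Hom}(-,X)$ to (1) gives a natural isomorphism $H^{-1}X\cong\ker\beta_{hX}$. So the inverse on $\mathcal U$ is $Y\mapsto\ker\beta_Y$. An element $r\in R=\operatorname{End}(R_R)$ acts on this kernel through any extension of $r$ to an endomorphism of the triangle (1). ∎

## 4. Proof of Theorem B

Write $\varepsilon$ for the counit of a derived tensor–Hom adjunction.

**Lemma 4.1.** Let $B'$ be a dg ring and $U$ a dg $B'$-$A$-bimodule. If $\varepsilon_A:\operatorname{RHom}_A(U,A)\otimes^L_{B'}U\to A$ is surjective on $H^0$, then $A\in\operatorname{thick}(U)$.

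*Proof.* Let $Y$ be a semi-free resolution of $\operatorname{RHom}_A(U,A)$ over $B'$. Choose a cocycle $z\in Y\otimes_{B'}U$ whose class maps to $1$. The module $Y$ is the directed union of its semi-free dg submodules $Y'$ spanned by finitely many basis elements. So $z$ is a cocycle of some $Y'\otimes_{B'}U$, and this module lies in $\operatorname{thick}(U)$. The composite $A\xrightarrow{z}Y'\otimes_{B'}U\to A$ is the identity in $D(A)$. ∎

**Proof of B(1).** If $G$ is fully faithful, then $\varepsilon$ is invertible and Lemma 4.1 applies. The converse is known [NS2, BM2], and we recall the argument. The composition map
$$GX\otimes_B^L\operatorname{RHom}_A(K,P)\to\operatorname{RHom}_A(K,X)$$
is invertible for $K=P$, hence for all $K\in\operatorname{thick}(P)$. For $K=A$ it is $\varepsilon_X$. ∎

The next statement is the one asked about in [NS1].

**Corollary 4.2.** Let $U$ be a complex of $B'$-$R$-bimodules such that $B'\to\operatorname{RHom}_R(U,U)$ is a quasi-isomorphism. If $\operatorname{RHom}_R(U,-):D(R)\to D(B')$ is fully faithful, then it preserves compact objects.

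*Proof.* By Lemma 4.1, $\operatorname{thick}(R)\subseteq\operatorname{thick}(U)$. The functor sends $\operatorname{thick}(U)$ into $\operatorname{thick}(B')$. ∎

Now let $P$ be an $(n+1)$-term silting complex. For $X\in\mathcal H$, let $Q_X$ be the cone of $\varepsilon_X:FGX\to X$. By (F2), $Q_X\in D_P^{\le0}$. For $Y\in\mathcal H$, write $\gamma^i$ for the map $\operatorname{Hom}(X,Y[i])\to\operatorname{Hom}(GX,GY[i])$. By adjunction, $\gamma^i$ is composition with $\varepsilon_X$. So there are exact sequences
$$0\to\operatorname{coker}\gamma^{i-1}\to\operatorname{Hom}(Q_X,Y[i])\to\ker\gamma^i\to0.\tag{3}$$

**Lemma 4.3.** If $H^iQ_X=0$ for all $i\ge-n$ and all $X\in\mathcal H$, then $P$ is good.

*Proof.* Consider the objects $X\in D(R)$ for which $H^i(\varepsilon_X)$ is bijective for $i>-n$ and surjective for $i=-n$. This class contains $\mathcal H$ and is closed under $[1]$. By the five lemma, it is closed under extensions.

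We have $\operatorname{Hom}(P,R[n+i])=0$ unless $-n\le i\le0$. So $R[n]$ is a finite extension of objects of $\mathcal H[j]$ with $0\le j\le n$, and it belongs to the class. Thus $H^0(\varepsilon_R)$ is surjective, and Lemma 4.1 applies. ∎

**Proof of B(2).** Necessity follows from B(1). Conversely, (3), (F3) and (F4) give $Q_X\in D_P^{\le-n-1}\subseteq D^{\le-n-1}(R)$. Apply Lemma 4.3. ∎

**Proof of B(3).** The implication (a)⇒(b) follows from B(1).

(b)⇒(c). The first assertion is clear. For $N\in\mathcal F$, put $M=h(N[1])\otimes_ET\in\mathcal T$. Then $\operatorname{End}_R(M)=\operatorname{Hom}_E(h(N[1]),hM)$ is a quotient of $\operatorname{Hom}(N[1],M)=0$. So $M=0$.

(c)⇒(a). Let $X\in\mathcal H$ and $M\in\mathcal T$. By (c), $\operatorname{Hom}_E(h(N[1]),hM)=0$ for all $N\in\mathcal F$. So neither side of
$$\gamma^0:\operatorname{Hom}(X,M)\to\operatorname{Hom}_E(hX,hM)$$
changes when $X$ is replaced by its quotient $H^0X\in\mathcal T$. Hence $\gamma^0$ is bijective, by (c) and the faithfulness of $h$.

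Next, $\gamma^1$ is injective on $\operatorname{Hom}(X,M[1])$. Indeed, suppose an extension $0\to M\to Z\to X\to0$ in $\mathcal H$ splits after applying $h$. By the previous paragraph, a retraction $hZ\to hM$ comes from a retraction $Z\to M$. So (3) gives $\operatorname{Hom}(Q_X,M[1])=0$ for all $M\in\mathcal T$.

Since $h$ is faithful, (3) and (F3) give $Q_X\in D_P^{\le-1}$. By (F4), $H^{\ge0}Q_X=0$ and $H^{-1}Q_X\in\mathcal T$. Taking $M=H^{-1}Q_X$ shows that this module is zero. Apply Lemma 4.3. ∎

## 5. Proof of Theorem C

### Necessity

Suppose the equivalence exists. The object $V=H_P^0(P^{(I)})$ is projective in $\mathcal H$, so $\operatorname{Hom}(V,Y[i])=0$ for $Y\in\mathcal H$ and $i\ne0$. Hence $P^{(I)}\to V$ induces bijections on all the groups $\operatorname{Hom}(-,Y[i])$. By (F3) and (F1), its cone is zero. Thus $P$ is tilting.

In $D(\mathcal H)$, the coproduct $\bigoplus_{i\in\mathbb Z}P[i]$ is the complex with $P$ in every degree and zero differential. The product $\prod_iP[i]$ exists because it exists in $D(A)$. The canonical map from the coproduct to the product becomes the identity of $E$ under each functor $\operatorname{Hom}(P[j],-)$, so it is invertible. Transporting it to $D(A)$ and taking $H^0$, we find that $\bigoplus_iH^iP\to\prod_iH^iP$ is bijective. So almost all $H^iP$ vanish.

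### Sufficiency

Let $P$ be tilting, with $H^iP=0$ for $|i|>c$. Let $\mathcal P\subset\mathcal H$ be the full subcategory of the objects $P^{(I)}$. Its coproducts are coproducts both in $\mathcal H$ and in $D(A)$. We construct a functor $K(\mathcal P)\to D(A)$ using unbounded twisted complexes (compare [BK]) and an obstruction argument in the style of [Ri].

**Step 1: twisted complexes.** Consider sequences $N=(N_i)_{i\in\mathbb Z}$ of dg modules $N_i=P^{(I_i)}[-i]$. For two such sequences put
$$\mathcal M_s=\prod_i\tau^{\le s}\operatorname{Hom}_A(N_i,N'_{i+s}),\qquad\mathcal M(N,N')=\prod_{s\in\mathbb Z}\mathcal M_s,$$
with the entrywise differential $\partial$. An element $f=(f_s)$ of degree $n$ has $f_s=0$ for $s<n$. So matrix multiplication involves only finite sums, and it makes $\mathcal M$ a dg category.

Since $P$ is tilting, $\mathcal M_s$ has cohomology only in degree $s$. This cohomology is the group of degree $s$ maps between the graded objects $(P^{(I_i)})$ and $(P^{(I'_i)})$ of $\mathcal P$. For $f$ of degree $n$, let $\pi(f)$ be the class of $f_n$. Then $\pi$ is surjective and multiplicative, and $\pi\partial=0$. Its kernel is $\prod_sJ_s$, where each $J_s\subset\mathcal M_s$ is $\partial$-acyclic.

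Let $\mathrm{Tw}$ be the dg category of pairs $(N,q)$ with $q\in\mathcal M(N,N)^1$ and $\partial q+q^2=0$. Its Hom complexes are the $\mathcal M(N,N')$ with differential
$$\delta f=\partial f+q'f-(-1)^{|f|}fq.$$
Then $\pi$ is a dg functor from $\mathrm{Tw}$ to the dg category of complexes over $\mathcal P$. We claim that it is a quasi-equivalence.

First, $\ker\pi$ is $\delta$-acyclic. The operator $\delta-\partial$ strictly raises the index $s$. So the lowest component $f_s$ of a $\delta$-cocycle $f\in\ker\pi$ is a $\partial$-cocycle, and equals $\partial g_s$ for some $g_s\in J_s$. Replace $f$ by $f-\delta g_s$ and repeat. The sum $\sum g_s$ exists in the product and bounds $f$.

Second, every complex over $\mathcal P$ lifts to $\mathrm{Tw}$. Lift its differential to a cocycle $q_1\in\mathcal M_1$, and solve successively
$$\partial q_s=-\sum_{a+b=s}q_aq_b\qquad(s\ge2).$$
By the earlier equations, the right side is a cocycle of degree $2$ in $\mathcal M_s$. For $s=2$ its class vanishes because we started with a complex. For $s>2$ we have $H^2\mathcal M_s=0$.

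This proves the claim. In particular $\mathrm{Tw}$ is pretriangulated, and $H^0\mathrm{Tw}\simeq K(\mathcal P)$ as triangulated categories.

**Step 2: totalization.** Put
$$\operatorname{Tot}(N,q)=\Big(\bigoplus_{i<0}N_i\oplus\prod_{i\ge0}N_i,\ d+q\Big).$$
Its elements are the sequences that vanish for $i\ll0$. The matrices in $\mathcal M$ act on such sequences by finite sums, so $\operatorname{Tot}$ is a dg functor. We obtain a triangle functor $\Phi:K(\mathcal P)\to D(A)$ extending the inclusion of $\mathcal P$. It satisfies two estimates.

* (i) If $Z$ is concentrated in degrees $<a$, then $\Phi Z\in D_P^{<a}$ and $H^m\Phi Z=0$ for $m\ge a+c$.
* (ii) If $Z$ is concentrated in degrees $>b$, then $\Phi Z\in D_P^{>b}$ and $H^m\Phi Z=0$ for $m\le b-c$.

For bounded $Z$ these follow by induction on the length. In case (i), the totalization is a countable increasing union of totalizations of bounded truncations. Both conclusions pass to this homotopy colimit. In case (ii), it is the limit of a tower of surjections between such totalizations. Both conclusions then follow from the Milnor exact sequence.

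**Step 3: morphisms from $P$.** The map $\operatorname{Hom}_{K(\mathcal P)}(P,Z)\to\operatorname{Hom}(P,\Phi Z)$ is bijective for every $Z$. For bounded $Z$, this follows by induction on the length, since $P$ is tilting. By (i) and (ii), neither side changes when $Z$ is replaced by its stupid truncation to $[-1,1]$.

**Step 4: coproducts.** By induction on the length, $\Phi$ preserves coproducts of complexes concentrated in a fixed finite interval. By (i) and (ii), $H^m\Phi Z$ is naturally isomorphic to $H^m\Phi$ of the stupid truncation of $Z$ to $[m-c-1,m+c+1]$. Hence $\Phi$ preserves all coproducts.

**Step 5: conclusion.** Let $\mathcal L\subset K(\mathcal P)$ be the localizing subcategory generated by $P$. By Steps 3 and 4, $\Phi|_{\mathcal L}$ is fully faithful, and its image is the localizing subcategory of $D(A)$ generated by $P$. The inclusion of a localizing subcategory of $D(A)$ generated by a set has a right adjoint [Kr, §7.2]. Since $P$ is a generator, the image is therefore all of $D(A)$.

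By the proof of A(2), $\mathcal H$ is the category of algebras over an accessible monad on sets, so it is locally presentable. The derived category of a locally presentable abelian category with a projective generator is generated by that object as a triangulated category with coproducts [PS2, §6]. The objects of $\mathcal L$ are K-projective complexes over $\mathcal H$. Hence $\mathcal L\to D(\mathcal H)$ is an equivalence.

The resulting equivalence $D(\mathcal H)\simeq D(A)$ is t-exact by Step 3. It restricts to an exact endofunctor of $\mathcal H$ which is the identity on $\mathcal P$. Every object of $\mathcal H$ has a presentation by the projective objects of $\mathcal P$, so this endofunctor is isomorphic to the identity. ∎

## 6. Proof of Theorem D

**Part (1).** Put $P^\vee=\operatorname{Hom}_R(P,R)$. Since $P$ is a bounded complex of projectives, evaluation is a bimodule isomorphism $P\otimes_RP^\vee\cong B_f$.

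Let $P'\to P$ be a semi-free resolution of $P$ as a left $B$-module. By B(1), the evaluation $P^\vee\otimes_BP'\to R$ is a quasi-isomorphism of complexes of left $R$-modules. Applying $P\otimes_R-$ shows that the action map $B_f\otimes_BP'\to P$ is a quasi-isomorphism. So $C\otimes_BP'$ is acyclic, that is, $C\in\mathcal K$.

Now let $Y\in\mathcal K$ be semi-free. Then $Y\otimes_BP$ is acyclic and K-projective over $R$, hence contractible. So $Y\otimes_BB_f=(Y\otimes_BP)\otimes_RP^\vee$ is acyclic, and $Y\to Y\otimes^L_BC$ is invertible.

Taking $Y\simeq C$ shows that $B\to C$ is a homological epimorphism. So restriction $D(C)\to D(B)$ is fully faithful. Its image contains $\mathcal K$ by the previous paragraph. The image is also the localizing subcategory generated by $C$, so it lies in $\mathcal K$. Finally, $G$ is fully faithful, so its image is $\mathcal K^\perp=\{Y:\operatorname{RHom}_B(C,Y)=0\}$.

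**Part (2).** Choose the triangle (1) with $P_0,P_1\in\operatorname{add}P$. Then
$$\beta^*:\operatorname{Hom}(P_1,P)\to\operatorname{Hom}(P_0,P)$$
is a map of finitely generated projective left $E$-modules. Let $E\to\Lambda$ be the universal localization at $\beta^*$. Thus $\operatorname{Mod}\Lambda$ is the full subcategory of those $M\in\operatorname{Mod}E$ for which $M\otimes_E\beta^*$ is invertible.

Applying $\operatorname{RHom}_R(-,P)$ to (1) gives a triangle $L_1\to L_0\to P\to L_1[1]$ of left dg $B$-modules with $L_j\in\operatorname{add}B$. For $Y\in D(B)$, we have naturally $H^i(Y\otimes^L_BL_j)=H^iY\otimes_E\operatorname{Hom}(P_j,P)$. Hence $F$ has finite cohomological amplitude, and
$$Y\in\mathcal K\iff H^iY\in\operatorname{Mod}\Lambda\text{ for all }i.\tag{4}$$

*The ring.* By (4), $H^0C\in\operatorname{Mod}\Lambda$, so $E\to H^0C$ factors through a ring map $\Lambda\to H^0C$. Since $B^{>1}=0$ and $H^1B=0$, we have $H^{>0}C=0$. Any $M\in\operatorname{Mod}\Lambda$ lies in $\mathcal K\simeq D(C)$, so evaluation at $1$ gives
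$$\operatorname{Hom}_E(H^0C,M)=\operatorname{Hom}_{D(B)}(C,M)\cong M\cong\operatorname{Hom}_E(\Lambda,M).$$
By Yoneda's lemma, $\Lambda\cong H^0C$.

*The heart.* The functor $h$ is fully faithful by B(1). Since $\Lambda\in\mathcal K$, we have $h(\mathcal H)\subseteq\Lambda^\perp$.

Conversely, let $Y\in\Lambda^\perp$. Writing a $\Lambda$-module $M$ as a quotient of a free $\Lambda$-module gives first $\operatorname{Hom}_E(M,Y)=0$ for all such $M$, and then $\operatorname{Ext}_E^1(M,Y)=0$. Complete the unit to a triangle $Z\to Y\to GFY\to Z[1]$. Then $Z\in\mathcal K$, and there is an exact sequence
$$H^0Z\to Y\to h(H^0_PFY)\to H^1Z\to0 .$$
By (4), $H^0Z$ and $H^1Z$ are $\Lambda$-modules. So the first map is zero and the remaining short exact sequence splits. The $\Lambda$-module $H^1Z$ then embeds in an object of $\Lambda^\perp$, so it vanishes. Hence $Y\in h(\mathcal H)$.

*The image of $G$.* We have $H^iGX=h(H_P^iX)\in\Lambda^\perp$. Conversely, suppose all $H^iY$ lie in $\Lambda^\perp=h(\mathcal H)$. Then the unit is invertible on every bounded truncation of $Y$. Since $GF$ has finite cohomological amplitude, the unit is invertible on $Y$. ∎

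## 7. Examples

In these examples, modules are replaced by projective resolutions, and $k$ is a field.

**7.1. A silting t-structure with no good silting object.** Over $\mathbb Z$, let
$$P=\mathbb Q\oplus\bigoplus_{p\text{ prime}}\mathbb Z(p^\infty)[p].$$
Objects of this type appear in [HNS]. Every complex over $\mathbb Z$ is the sum of its shifted cohomology groups, and $\operatorname{Ext}^1(\mathbb Z(p^\infty),M)=0$ exactly when $pM=M$. It follows that $P$ is a generator. It also follows that $X\in D_P^{\le0}$ exactly when $H^{>0}X=0$ and each prime $p$ acts bijectively on $H^jX$ for $j>-p$ and surjectively on $H^{-p}X$. By (F1), $P$ is silting.

Since $\operatorname{Hom}(P,\mathbb Z[p+1])\neq0$ for every $p$, the object $\mathbb Z$ lies in no $D_P^{\le m}$. So no silting object inducing this t-structure is good. By Theorem B, none of them gives a fully faithful functor $G$. Theorem A applies to all of them.

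**7.2. Sharpness of Theorem B.** Let $V$ be an infinite-dimensional vector space and $R=\begin{pmatrix}k&V\\0&k\end{pmatrix}$. A module is a linear map $X_1\to\operatorname{Hom}_k(V,X_2)$. Let $L_1,L_2$ be the simple modules, with $L_2$ projective. Put $P=L_1\oplus L_2[n]$, where $n\ge1$. Then
$$\operatorname{RHom}_R(L_2,X)=X_2,\qquad\operatorname{RHom}_R(L_1,X)=\operatorname{fib}\big(X_1\to\operatorname{Hom}_k(V,X_2)\big).$$
So $P$ is a generator, and $D_P^{\le0}=\{X:X_1\in D^{\le0},\ X_2\in D^{\le-n}\}$. Thus $P$ is an $(n+1)$-term silting complex. It is not good, because objects of $\operatorname{thick}(P)$ have finite-dimensional cohomology. For $n=1$, all three conclusions of [BM1] therefore fail.

Now let $n\ge2$, so that $E=k\times k$. Let $I(W)$ be the injective module $(\operatorname{Hom}_k(V,W),W)$. For $X\in\mathcal H$ with $hX=(U,W)$, the formulas above give a triangle
$$L_1\otimes U\to X\to I(W)[n]\to (L_1\otimes U)[1].$$
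It splits for degree reasons. Since $L_1\otimes U$ is also injective, $h:\mathcal H\to\operatorname{Mod}E$ is an equivalence, and $\operatorname{Hom}(X,Y[i])=0$ for $X,Y\in\mathcal H$ and $0<i<n$.

The groups $\operatorname{Hom}(GX,GY[i])$ vanish in the same range, because $E$ is semisimple and $H^jB=0$ for $1-n<j<0$. So for every $n\geq 2$ the condition at $i=n$ in B(2) cannot be omitted, and the implication (b)⇒(a) of B(3) fails.

**7.3. A tilting object that gives no derived equivalence with its heart.** Let $R$ be the ring of eventually constant sequences in $k$, with primitive idempotents $e_1,e_2,\dots$. Put $J=\bigoplus e_nR$ and
$$P=R/J\oplus\bigoplus_{n\ge1}e_nR[n].$$
We have $\operatorname{RHom}_R(R/J,X)=\operatorname{fib}(X\to\prod_nXe_n)$. So $P$ is a generator, and $D_P^{\le0}=\{X\in D^{\le0}:Xe_n\in D^{\le-n}\text{ for all }n\}$. By (F1), $P$ is silting. The same formula shows that it is tilting.

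For $X\in\mathcal H$, the fibre above is an $R/J$-module in degree zero. Also $\prod_nXe_n=\bigoplus_nXe_n$ is a sum of copies of the $e_nR[n]$, so the fibre triangle splits. Hence $\mathcal H=\operatorname{Add}P$ is semisimple.

Every morphism $f$ in $D(\mathcal H)$ therefore satisfies $f=fgf$ for some $g$. This fails for $R\to R/J$ in $D(R)$, since $\operatorname{Hom}_R(R/J,R)=0$. So $D(\mathcal H)$ and $D(R)$ are not equivalent, although $D(R)\simeq D(\operatorname{Ctra}B)$.

**7.4. An unbounded tilting object covered by Theorem C.** Let $R$ be a commutative noetherian Gorenstein ring of infinite Krull dimension. The sum $P$ of the injective hulls of all $R/\mathfrak p$ is the silting object that [HNS] attaches to the height filtration. It is tilting because all $P^{(I)}$ are injective modules. It has infinite projective dimension, so it is not a bounded tilting object. Theorem C nevertheless gives $D(\mathcal H)\simeq D(R)$.
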